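\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SB}{\operatorname{SB}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\P}{\mathbb{P}}

\title[Birational types of Severi--Brauer varieties]{Birational types of Severi--Brauer varieties via twisted spaces of bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amitsur conjectured that two Severi--Brauer varieties of the same dimension are birational whenever their Brauer classes generate the same subgroup. We do not settle this conjecture, but we obtain partial results. For algebras of degree $n=2^{a}\geq 4$, we lower the classical stabilizing factor $\P^{n-1}$ to $\P^{n/4-1}$. In degree $8$, the smallest open case, the two varieties become birational after multiplication by $\P^{1}$. We also show that the Severi--Brauer variety of any algebra of even degree at least $4$ is birational to a conic bundle over a Pfaffian hypersurface. This gives a sufficient condition for the conjecture in terms of varieties of smaller dimension.
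\end{abstract}

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ over a field $k$. The \emph{Severi--Brauer variety} $\SB(A)$ is the variety of right ideals of $A$ of dimension $n$. It is a twisted form of $\P^{n-1}$. By a theorem of Amitsur \cite{Amitsur}, the kernel of $\Br(k)\to\Br\big(k(\SB(A))\big)$ is generated by the class $[A]$. Hence, if $\SB(A)$ and $\SB(B)$ are birational, then $A$ and $B$ have the same degree and $\langle[A]\rangle=\langle[B]\rangle$. For brevity, two algebras with these two properties are called \emph{related}. \emph{Amitsur's conjecture} asserts that related algebras have birational Severi--Brauer varieties.

If $A$ and $B$ are related, then each of them splits over the function field of the Severi--Brauer variety of the other. The two projections of $\SB(A)\times\SB(B)$ therefore give a birational equivalence
\begin{equation}\label{eq:classical}
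\SB(A)\times\P^{n-1}\sim\SB(B)\times\P^{n-1}.
\end{equation}
The problem is to remove the factor $\P^{n-1}$.

For instance, this was done by Amitsur \cite{Amitsur} for cyclic algebras, by Roquette \cite{Roquette} for solvable crossed products, and by Krashen \cite{Krashen} under other assumptions on a maximal subfield. Without assumptions on subfields, the conjecture is known when $[B]=-[A]$, and when $n$ is odd and $[B]=2[A]$; see Tregub \cite{Tregub}. Koll\'ar \cite{Kollar} proved it when the index is not a prime power. The smallest case not covered by these results is $n=8$, $[B]=3[A]$.

In the present paper, we replace $\P^{n-1}$ in (\ref{eq:classical}) by $\P^{t-1}$, where $t$ is the smaller of the indices of $A\otimes B$ and $A\otimes B^{\op}$ (Theorem \ref{thm:stable}). For even $n\geq4$, we construct a conic bundle structure on $\SB(A)$ which does not require $A$ to contain a quadratic subfield (Theorem \ref{thm:conic}). In Corollary \ref{cor:bases} we show that a birational map between the bases for $A$ and $B$ lifts to the Severi--Brauer varieties.

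Applying the first theorem to algebras of degree $n=2^{a}$, we obtain the factor $\P^{n/4-1}$ for every related pair (Proposition \ref{prop:twopower}). For $n=8$ and $[B]=3[A]$, we also obtain a dominant rational map $\SB(A)\dashrightarrow\SB(B)$ of degree $5$ (Proposition \ref{prop:eight}). These results fall short of Amitsur's conjecture: we are not able to remove the remaining factor $\P^{1}$ in degree $8$.

The proofs are elementary. The central character of a tensor representation determines a Brauer class, and the index of this class determines the dimensions in which general subspaces descend to $k$. The geometry attached to these subspaces is classical over an algebraically closed field. The case $t=1$ of Theorem \ref{thm:stable} is the determinantal Cremona transformation, and the incidence variety in Theorem \ref{thm:conic} is the usual kernel correspondence of a Pfaffian hypersurface. Theorem \ref{thm:stable} can also be deduced from the case $[B]=-[A]$ by the product argument behind (\ref{eq:classical}). We give an explicit construction because it is needed in Proposition \ref{prop:eight}.

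Since every central simple algebra over a finite field is split, we assume throughout that $k$ is infinite. Its characteristic is arbitrary. We write $k_{s}$ for a separable closure of $k$ and $\Gamma$ for $\operatorname{Gal}(k_{s}/k)$. We denote by $\P(R)$ the space of lines in a vector space $R$, and by $\Gr(d,R)$ the Grassmannian of $d$-dimensional subspaces. The symbol $\sim$ means birational equivalence over $k$.

\section{Incidence varieties of twisted spaces of forms}

In this section, we prove the two general results, Theorems \ref{thm:stable} and \ref{thm:conic}. We refer to \cite{GS} for the standard facts on central simple algebras and Galois descent.

Let $A$ be a central simple $k$-algebra of degree $n$ and let $\alpha=[A]$. Write $A\otimes k_{s}=\End(V)$. By the Skolem--Noether theorem, each $\sigma\in\Gamma$ acts on $\End(V)$ by conjugation by a $\sigma$-semilinear bijection $g_{\sigma}$ of $V$. Choosing these maps continuously, we have $g_{\sigma}g_{\tau}=c(\sigma,\tau)g_{\sigma\tau}$ for a $2$-cocycle $c$ with values in $k_{s}^{\times}$.

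A \emph{space of weight $j$} is a nonzero finite-dimensional $k_{s}$-space $R$ with a continuous family of $\sigma$-semilinear bijections $g_\sigma$ satisfying
\begin{equation*}
g_{\sigma}g_{\tau}=c(\sigma,\tau)^{j}g_{\sigma\tau}.
\end{equation*}
Then $A_{R}:=\End(R)^{\Gamma}$ is a central simple algebra of class $j\alpha$, and $\P(R)$ descends to $\SB(A_{R})$. Every algebra of class $j\alpha$ arises in this way, as its cocycle can be changed to $c^{j}$ by rescaling the maps $g_{\sigma}$. Weights add under tensor products and change sign under duality. A subspace of $R$ is called \emph{stable} if it is preserved by all $g_{\sigma}$. Since a splitting field of $\alpha$ splits $j\alpha$, we have
\begin{equation}\label{eq:divides}
\ind(j\alpha)\mid\ind(\alpha)\mid n.
\end{equation}

We first record that stable subspaces can be chosen in general position.

\begin{proposition}\label{prop:dense}
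Let $R$ be a space of weight $j$ and let $d$ be a multiple of $\ind(j\alpha)$ with $0\leq d\leq\dim R$. Then the stable subspaces of dimension $d$ are Zariski dense in $\Gr(d,R)$.
\end{proposition}

\begin{proof}
The map $U\mapsto\operatorname{Hom}(R,U)^{\Gamma}$ identifies the stable subspaces of dimension $d$ with the right ideals of $A_{R}$ of dimension $d\cdot\dim R$. By Wedderburn's theorem, such an ideal exists because $\ind(A_{R})$ divides $d$. The group $A_{R}^{\times}$ permutes the stable subspaces. As $k$ is infinite, this group is Zariski dense in $\GL(R)$, which acts transitively on $\Gr(d,R)$.
\end{proof}

The following theorem refines (\ref{eq:classical}).

\begin{theorem}\label{thm:stable}
Let $A$ and $B$ be related algebras of degree $n$. Let $t$ be a divisor of $n$ which is a multiple of $\ind(A\otimes B)$ or of $\ind(A\otimes B^{\op})$. Then
\begin{equation*}
\SB(A)\times\P^{t-1}\sim\SB(B)\times\P^{t-1}.
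\end{equation*}
In particular, one may take for $t$ the smaller of the two indices.
\end{theorem}

\begin{proof}
Write $[B]=r\alpha$ and let $V'$ be a space of weight $r$ with $A_{V'}=B$. Assume first that $\ind(A\otimes B)$ divides $t$. The space $R=V^{*}\otimes V'^{*}$ of bilinear forms has weight $-(r+1)$. By Proposition \ref{prop:dense}, the stable subspaces are dense in $G:=\Gr(n-t,R)$.

Let $Y\subset G\times\P(V)\times\P(V')$ be the closed subscheme of triples $(U,x,y)$ such that $u(x,y)=0$ for all $u\in U$. Let $Y_{1}$ and $Y_{2}$ be the open subschemes on which the maps
\begin{equation*}
U\to V'^{*},\ u\mapsto u(x,-)\qquad\text{and}\qquad U\to V^{*},\ u\mapsto u(-,y),
\end{equation*}
respectively, are injective. Then $Y_{1}$ is a $\P^{t-1}$-bundle over an open subset of $G\times\P(V)$. In particular, the projection $Y_{1}\to G$ is open.

The intersection $Y_{1}\cap Y_{2}$ is not empty. Indeed, take bases $e_{0},\ldots,e_{n-1}$ of $V$ and $f_{0},\ldots,f_{n-1}$ of $V'$. The intersection contains the triple with $x=e_{0}$, $y=f_{0}$ and
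\begin{equation*}
U=\langle\, e_{0}^{*}\otimes f_{i}^{*}+e_{i}^{*}\otimes f_{0}^{*}\ \mid\ 1\leq i\leq n-t\,\rangle.
\end{equation*}
Hence the image of $Y_{1}\cap Y_{2}$ in $G$ is a nonempty open subset, and it contains a stable subspace $U$.

Let $I$, $I_{1}$ and $I_{2}$ be the fibers of $Y$, $Y_{1}$ and $Y_{2}$ over this stable subspace. They descend to subschemes of $\SB(A)\times\SB(B)$, which we denote by the same letters. Over $k_{s}$, the schemes $I_{1}$ and $I_{2}$ are $\P^{t-1}$-bundles over open subsets of $\P(V)$ and $\P(V')$, respectively. Thus they are geometrically integral open subschemes of $I$. As they meet, we get $I_{1}\sim I_{2}$.

Let $K=k(\SB(A))$. Since $B_{K}$ is split, we have $\SB(B)_{K}\simeq\P^{n-1}_{K}$. The generic fiber of $I_{1}\to\SB(A)$ is a closed subscheme of $\P^{n-1}_{K}$ which is geometrically a linear subspace of dimension $t-1$. It is therefore isomorphic to $\P^{t-1}_{K}$, and $I_{1}\sim\SB(A)\times\P^{t-1}$. Since $A$ splits over $k(\SB(B))$, the same argument gives $I_{2}\sim\SB(B)\times\P^{t-1}$. This proves the first case.

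Applying the first case to the pair $(B,B^{\op})$ with $t=1$, we recover the known equivalence $\SB(B)\sim\SB(B^{\op})$. The second case now follows from the first case for the pair $(A,B^{\op})$. The last assertion follows from (\ref{eq:divides}).
\end{proof}

We now replace bilinear forms on $V\times V'$ by alternating forms on $V$. Let $n\geq4$ be even. The space $\bigwedge^{2}V^{*}$ has weight $-2$ and dimension at least $n$. By (\ref{eq:divides}) and Proposition \ref{prop:dense}, its stable subspaces $W$ of dimension $n$ are dense in $\Gr(n,\bigwedge^{2}V^{*})$. For such $W$, the zero scheme of the Pfaffian in $\P(W)$ descends to a closed subscheme
\begin{equation*}
Z(A,W)\subset\SB(A_{W}).
\end{equation*}

\begin{theorem}\label{thm:conic}
Let $A$ be a central simple algebra of even degree $n\geq4$ and let $W\subset\bigwedge^{2}V^{*}$ be a general stable subspace of dimension $n$. Set $Z=Z(A,W)$.
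\begin{enumerate}
\item[(i)] The scheme $Z$ is a geometrically integral hypersurface of degree $n/2$ and dimension $n-2$.
\item[(ii)] The variety $\SB(A)$ is birational to a conic bundle over an open subset of $Z$ whose generic fiber has Brauer class $\alpha_{k(Z)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The Pfaffian hypersurface in $\P(\bigwedge^{2}V^{*})$ is geometrically integral of degree $n/2$. Over $k_s$, the scheme $Z$ is a general linear section of it of dimension $n-2\geq2$. The assertion follows from Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}: a general hyperplane section of a geometrically integral quasi-projective variety of dimension at least $2$ is geometrically integral.

\medskip

(ii) Put $G=\Gr(n,\bigwedge^{2}V^{*})$. Let $Y$ be the scheme of triples
\begin{equation*}
(W,x,\omega)\in G\times\P(V)\times\P({\textstyle\bigwedge^{2}}V^{*})\quad\text{with}\quad\omega\in W\ \text{ and }\ \omega(x,-)=0.
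\end{equation*}
The pairs $(x,\omega)$ with $\omega(x,-)=0$ form a projective bundle over $\P(V)$, and $Y$ is a Grassmann bundle over this projective bundle. Hence $Y$ is integral.

Let $Y_{1}\subset Y$ be the open subscheme on which the map
\begin{equation}\label{eq:contraction}
W\to(V/x)^{*},\qquad\eta\mapsto\eta(x,-)
\end{equation}
is surjective. It is not empty: take $x=e_{0}$ and $\omega=e_{1}^{*}\wedge e_{2}^{*}$, and let $W$ be spanned by $\omega$ and the forms $e_{0}^{*}\wedge e_{i}^{*}$ for $1\leq i\leq n-1$. When (\ref{eq:contraction}) is surjective, its kernel is a line, which must be $\omega$. Thus $Y_{1}\to G\times\P(V)$ is an open immersion.

Let $Y_{2}\subset Y$ be the open subscheme on which $\omega$ has rank $n-2$. It is not empty because $n$ is even. As $Y$ is integral, $Y_{1}\cap Y_{2}$ is not empty. Its image in $G$ is open, so we may assume that $W$ lies in this image.

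The fibers $I_{1}$ and $I_{2}$ of $Y_{1}$ and $Y_{2}$ over $W$ descend to $k$. They are open subschemes of the fiber of $Y$, and they meet. The scheme $I_{1}$ is isomorphic to an open subscheme of $\SB(A)$.

To describe $I_{2}$, we work over $k_s$ near a point of $\P(W)$ of rank $n-2$. There the tautological alternating form splits as an orthogonal sum of a nondegenerate form of rank $n-2$ and a binary form
\begin{equation*}
\begin{pmatrix}0&f\\-f&0\end{pmatrix},
\end{equation*}
where $f$ equals the Pfaffian up to a unit. The equations $\omega(x,-)=0$ say that $x$ lies in the second summand and that $f=0$. Hence $I_{2}$ is geometrically a $\P^{1}$-bundle over an open subscheme of $Z$. By (i), it is geometrically integral. Therefore $\SB(A)\sim I_{1}\sim I_{2}$.

Finally, let $K=k(Z)$. The generic fiber of $I_{2}\to Z$ is a twisted line in $\SB(A_{K})$. It corresponds to a two-dimensional stable subspace of $V\otimes K_{s}$, which has weight $1$. Hence it is a conic of class $\alpha_{K}$.
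\end{proof}

A conic has Brauer class of order at most $2$, so it does not depend on the choice of a generator of $\langle\alpha\rangle$. This gives the following criterion.

\begin{corollary}\label{cor:bases}
Let $A$ and $B$ be related algebras of even degree $n\geq4$. Let $Z(A,W)$ and $Z(B,W')$ be hypersurfaces as in Theorem \ref{thm:conic}. If $Z(A,W)\sim Z(B,W')$, then $\SB(A)\sim\SB(B)$.
\end{corollary}

\begin{proof}
Identify the two function fields with one field $K$. By Theorem \ref{thm:conic}, the fields $k(\SB(A))$ and $k(\SB(B))$ are the function fields of conics over $K$ with classes $[A_{K}]$ and $[B_{K}]$. These classes generate the same subgroup, of order at most $2$, so they are equal. Hence the two conics are isomorphic.
\end{proof}

\section{Application to algebras of $2$-power degree}

In this section, we apply Theorem \ref{thm:stable} to algebras of degree $n=2^{a}$. We shall need the standard estimate
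\begin{equation}\label{eq:indexbound}
\ind(m\alpha)\mid 2^{a-j}\qquad\text{whenever }\ 2^{j}\mid m\ \text{ and }\ 0\leq j\leq a.
\end{equation}
To see this, note that $\bigwedge^{2^{j}}V$ has weight $2^{j}$. Thus $\ind(2^{j}\alpha)$ divides $\binom{2^{a}}{2^{j}}$, whose $2$-adic valuation is $a-j$. By (\ref{eq:divides}), this index is a power of $2$ and is a multiple of $\ind(m\alpha)$.

\subsection{Algebras of degree $2^{a}$}

\begin{proposition}\label{prop:twopower}
Let $A$ and $B$ be related algebras of degree $n=2^{a}$ with $a\geq2$. Then
\begin{equation*}
\SB(A)\times\P^{n/4-1}\sim\SB(B)\times\P^{n/4-1}.
\end{equation*}
If $[B]=r[A]$ with $r\equiv\pm1\pmod{2^{j}}$ and $2\leq j\leq a$, then $n/4$ can be replaced by $n/2^{j}$.
\end{proposition}

\begin{proof}
Under the second assumption, $2^{j}$ divides $r+1$ or $r-1$. By (\ref{eq:indexbound}), one of the indices of $A\otimes B$ and $A\otimes B^{\op}$ divides $n/2^{j}$, and Theorem \ref{thm:stable} applies. For the first assertion, we may write $[B]=r[A]$ with $r$ odd, and then $r\equiv\pm1\pmod4$.
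\end{proof}

\subsection{Algebras of degree $8$}

Let $A$ and $B$ be related algebras of degree $8$. Replacing $B$ by $B^{\op}$ does not change the birational type of $\SB(B)$, so it is enough to consider the case $[B]=3[A]$.

\begin{proposition}\label{prop:eight}
Let $A$ and $B$ be central simple algebras of degree $8$ with $[B]=3[A]$. Then
\begin{equation*}
\SB(A)\times\P^{1}\sim\SB(B)\times\P^{1},
\end{equation*}
and there is a dominant rational map $\SB(A)\dashrightarrow\SB(B)$ of degree $5$.
\end{proposition}

\begin{proof}
The first assertion is Proposition \ref{prop:twopower} for $n=8$. For the second, note that $\ind(A\otimes B)=\ind(4\alpha)$ divides $2$ by (\ref{eq:indexbound}). Take $t=2$ in the proof of Theorem \ref{thm:stable} and set $J=I_{1}\cap I_{2}$. This is a geometrically integral locally closed subvariety of $\SB(A)\times\SB(B)$ of dimension $8$. Its generic fiber over either factor is a dense open subset of a line in the other factor.

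The space $R$ of forms of bidegree $(5,1)$ on $\P(V)\times\P(V')$ has weight $-(5+3)=-8$. Since $8\alpha=0$, the stable lines are dense in $\P(R)$ by Proposition \ref{prop:dense}. Let $F$ span a general stable line. The equation $F=0$ defines a closed subscheme $D$ of $J$ over $k$. The linear system $R$ is very ample, so $D$ is geometrically integral by Bertini's theorem.

Each of the two generic lines has only finitely many points outside $J$. As $R$ has no base points, vanishing at any one of these points is a proper linear condition on $F$. Hence a general $F$ is nonzero on both lines, and all its zeros on them lie in $J$.

The generic line over $\SB(A)$ lies in the second factor, so $F$ has degree $1$ on it. The generic line over $\SB(B)$ lies in the first factor, so $F$ has degree $5$ on it. Therefore $D\to\SB(A)$ is birational and $D\to\SB(B)$ is dominant of degree $5$.
\end{proof}

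\begin{thebibliography}{9}

\bibitem{Amitsur}
S.~A.~Amitsur, \emph{Generic splitting fields of central simple algebras}, Ann. of Math. (2) \textbf{62} (1955), 8--43.

\bibitem{GS}
P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge University Press, 2017.

\bibitem{Jouanolou}
J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics 42, Birkh\"auser, 1983.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Birational equivalence of Severi--Brauer varieties}, preprint, 2025.

\bibitem{Krashen}
D.~Krashen, \emph{Birational maps between generalized Severi--Brauer varieties}, J. Pure Appl. Algebra \textbf{212} (2008), 689--703.

\bibitem{Roquette}
P.~Roquette, \emph{Isomorphisms of generic splitting fields of simple algebras}, J. Reine Angew. Math. \textbf{214/215} (1964), 207--226.

\bibitem{Tregub}
S.~L.~Tregub, \emph{Birational equivalence of Brauer--Severi manifolds}, Russian Math. Surveys \textbf{46} (1991), no.~6, 229.

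\end{thebibliography}

\end{document}
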